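\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\QQ}{\mathbb Q}

\title{Log-concavity and real roots for moduli spaces\\ of stable curves of large genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the log-concavity and real-rootedness enjoyed by the Betti numbers of $\Mb_{0,n}$ break down in large genus, even with many marked points and far from the extreme degrees.
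For $n$ up to a fixed multiple of $g$, the Hilbert function of the tautological ring of $\Mb_{g,n}$ is not log-concave, and a positive proportion of the roots of its Hilbert series are non-real.
For the even Betti numbers we prove the same with a power of $g$ in place of a multiple.
To do so, we determine the dimension of the tautological ring in each degree $n\le k\le g/5$, up to a factor exponential in $k$.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The even Betti numbers of the moduli spaces $\Mb_{0,n}$ of stable rational curves, computed by Keel \cite{Kee}, are remarkably regular.
Aluffi--Chen--Marcolli \cite{ACM} conjectured that their generating polynomial has only real roots, which forces them to be log-concave.
This is now a theorem, see Choi--Kiem \cite[Theorem 3.3]{CK}.
In genus one, real-rootedness fails for $n=8706$, by an observation of B\'erczi recorded by Kiem \cite{Kie}.
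In higher genus, the computations of Bergstr\"om--Canning--Petersen--Schmitt \cite{BCPS} show that the even Betti numbers of $\Mb_{5,1}$, $\Mb_6$, and $\Mb_{6,1}$ are log-concave.
Those of $\Mb_5$, which begin with $1,4,19,65,165,291,355$, are not, but they fail only at the second term from either end.

These examples leave open whether the genus zero picture survives in higher genus up to small defects.
Does log-concavity hold once $n\ge1$, or away from the two ends?
Are all but boundedly many roots real?
The purpose of this paper is to answer these questions in the negative, both for the Betti numbers and for the tautological ring.

We write $\beta_k=\dim H^{2k}(\Mb_{g,n};\QQ)$, and $r_k$ for the dimension of the codimension $k$ part of the tautological ring of $\Mb_{g,n}$.
The latter may be taken in Chow, in cohomology, or modulo its own intersection pairing; all statements hold for each of the three choices.
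Roots are counted with multiplicity.

\begin{maintheorem}[see Theorem~\ref{thm:taut}]\label{thm:A}
There is an integer $A$ such that the following holds for all sufficiently large $g$ and all $n\le g/(12A)$.
\begin{enumerate}
\item[(a)] For every odd $J$ with $\max(2n,4A\sqrt g)\le J\le g/(5A)$, there is an index $J/2<k<AJ$ such that $r_k^2<r_{k-1}r_{k+1}$.
\item[(b)] The polynomial $\sum_k r_kt^k$, which has degree $3g-3+n$, has more than $g/(6A)$ non-real roots.
\end{enumerate}
\end{maintheorem}

In particular, for fixed $n$, log-concavity fails at every scale between $\sqrt g$ and $g$.
For the Betti numbers we have to control non-tautological classes as well, and we obtain the following.

\begin{maintheorem}[see Theorem~\ref{thm:betti}]\label{thm:B}
Let $g$ be sufficiently large and $n\le g^{1/9}/5$.
Then there is an index $g^{1/9}/5<k<g/5$ such that $\beta_k^2<\beta_{k-1}\beta_{k+1}$.
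Moreover, the polynomial $\sum_k\beta_kt^k$ has more than $g^{1/9}/3$ non-real roots.
\end{maintheorem}

\begin{remark*}
Theorem~\ref{thm:B} is weaker than Theorem~\ref{thm:A}.
We do not prove that a positive proportion of the roots of $\sum_k\beta_kt^k$ are non-real; see Remark~\ref{rem:limit} for the obstacle.
\end{remark*}

Both theorems are deduced from a two-sided estimate that is uniform in $g$, $n$, and $k$.

\begin{maintheorem}[see Theorems~\ref{thm:growth} and \ref{thm:bettigrowth}]\label{thm:C}
Let $g\ge20$ and $\max(n,1)\le k\le g/5$, and set $L=\log(2+k^2/g)$.
Then
\[
r_k=e^{O(k)}\Big(\frac kL\Big)^{n}\Big(\frac gk+\frac k{L^2}\Big)^{k}
\]
with an absolute implied constant.
If $k\le g^{1/9}$, then $\beta_k$ satisfies the same estimate.
\end{maintheorem}

We now explain where the two summands come from.
Boundary strata of codimension $k$ are indexed by stable graphs with $k$ edges.
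When $k$ is small compared to $\sqrt g$, the count is governed by trees and by the ways of distributing the genus over their vertices, which gives $(g/k)^k$.
When $k$ is large compared to $\sqrt g$, graphs with many cycles take over, and their number grows almost like $k^k$.
Since $k\log k$ is convex, this is incompatible with log-concavity.

To turn this count into a proof we need three ingredients.
The first is that enough strata are linearly independent, which we check by pairing them with Hodge classes that vanish on the boundary.
The second is an upper bound for the low-degree cohomology of $\M_{h,m}$ which is valid outside the stable range.
The third is an elementary criterion that converts a long stretch of small coefficients into many non-real roots.

\paragraph{Related work.}
The survey \cite{CK} and the paper \cite{Kie} study the Betti numbers of $\Mb_{g,n}$ in low genus as $n$ grows; we consider the opposite regime.
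Sums over stable graphs were organized by Getzler--Kapranov \cite{GK} in the language of modular operads.
The independence of strata classes in low codimension goes back to Edidin \cite{Edi}, and the stable cohomology of $\Mb_{g,n}$ was studied by Pikaart \cite{Pik}.
Our test classes are built from the class $\lambda_g\lambda_{g-1}$ of Faber \cite{Fab} and its pointed version due to Hain--Looijenga \cite{HL}.
The logarithmic factor in Theorem~\ref{thm:C} is a variant of the one in Lupanov's count \cite{Lup} of graphs with a given number of edges.
The use of Rolle's theorem in Section~\ref{sec:dents} is the classical device behind Descartes' rule of signs and Newton's inequalities.

\section{Stable graphs and tautological classes}

This section fixes our notation and collects the results from the literature that we use.
All cohomology groups and Chow groups have rational coefficients.

\begin{notation}
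For positive quantities $X$ and $Y$ depending on an integer $k\ge1$ and possibly on other parameters, we write $X\lesssim Y$ if $X\le C^kY$ for an absolute constant $C$.
We write $X\approx Y$ if $X\lesssim Y\lesssim X$.
The letters $C$ and $c$ denote positive absolute constants which may change from line to line.
\end{notation}

\subsection{Stable graphs}

A \emph{stable graph} $\Gamma$ of type $(g,n)$ is a connected multigraph, possibly with loops, with $n$ labeled legs and a genus $g(v)\ge0$ at each vertex $v$.
We denote by $e(v)$ the number of half-edges at $v$ that belong to edges, and by $n(v)$ the sum of $e(v)$ and the number of legs at $v$.
One requires $2g(v)-2+n(v)>0$ and $\sum_vg(v)+b_1(\Gamma)=g$.
We set
\[
\M_\Gamma=\prod_v\M_{g(v),n(v)}\qquad\text{and}\qquad\Mb_\Gamma=\prod_v\Mb_{g(v),n(v)},
\]
and write $\xi_\Gamma\colon\Mb_\Gamma\to\Mb_{g,n}$ for the gluing map.
The stack $\Mb_{g,n}$ is stratified by the quotients $\M_\Gamma/\mathrm{Aut}(\Gamma)$, and the codimension of a stratum is the number of edges of $\Gamma$.

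\subsection{The tautological ring}\label{sec:taut}

Let $R^*\subseteq\mathrm{CH}^*(\Mb_{g,n})$ be the tautological ring.
It surjects onto its image in cohomology, which in turn surjects onto the quotient of $R^*$ by the kernel of the pairing $R^k\times R^{3g-3+n-k}\to\QQ$.
Throughout, $r_k$ is the dimension of the codimension $k$ part of one of these three rings.
We use two facts from Graber--Pandharipande \cite[Appendix A]{GrP}.
\begin{enumerate}
\item[(T1)] The space $R^k$ is spanned by the classes $\xi_{\Gamma*}(\gamma)$, where $\Gamma$ has $E\le k$ edges and $\gamma$ is a monomial of degree $k-E$ in the $\psi$ classes and the classes $\kappa_i$, $i\ge1$, of the factors of $\Mb_\Gamma$.
\item[(T2)] The class $\xi_\Gamma^*\xi_{\Gamma'*}(1)$ is a sum over the isomorphism classes of stable graphs $\Delta$ equipped with contractions to $\Gamma$ and $\Gamma'$ such that no edge of $\Delta$ is contracted by both.
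The summand of $\Delta$ is the pushforward along $\Mb_\Delta\to\Mb_\Gamma$ of $\prod(-\psi_x-\psi_y)$, where $\{x,y\}$ runs over the edges that are contracted by neither.
\end{enumerate}

\subsection{Hodge classes}

For $h\ge2$ and $m\ge1$, consider the tautological class $\theta_{h,m}=\lambda_h\lambda_{h-1}\psi_1\cdots\psi_m$ on $\Mb_{h,m}$.
The following is well known \cite{Fab,HL}; we include the short proof.

\begin{lemma}\label{lem:vanish}
The pullback of $\theta_{h,m}$ along $\xi_\Delta$ vanishes for every stable graph $\Delta$ with at least one edge.
\end{lemma}

\begin{proof}
We may assume that $\Delta$ has exactly one edge.
If it is a loop, then $\lambda_h$ pulls back to zero.
If it joins vertices of genera $h_1,h_2\ge1$, then $\lambda_h\lambda_{h-1}$ pulls back to
\[
(\lambda_{h_1}\otimes\lambda_{h_2})(\lambda_{h_1-1}\otimes\lambda_{h_2}+\lambda_{h_1}\otimes\lambda_{h_2-1}),
\]
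which vanishes by Mumford's relation $\lambda_{h_i}^2=0$ \cite{Mum}.
Otherwise one vertex has genus $0$ and $s\ge2$ legs, and the product of their $\psi$ classes vanishes since $\dim\Mb_{0,s+1}=s-2$.
\end{proof}

For integers $a_i\ge1$ with $\sum_ia_i=h-2+m$, we have
\begin{equation}\label{eq:hodge}
\int_{\Mb_{h,m}}\lambda_h\lambda_{h-1}\prod_i\psi_i^{a_i}
=\frac{(2h+m-3)!\,|B_{2h}|}{2^{2h-1}\,(2h)!\,\prod_i(2a_i-1)!!}>0,
\end{equation}
where $B_{2h}$ is the Bernoulli number.
See Getzler--Pandharipande \cite{GeP}, and Liu--Xu \cite{LX} or Buryak--Shadrin \cite{BS} for direct proofs.
We only use the positivity.

\subsection{Mapping class groups}

We need two more facts.
\begin{enumerate}
\item[(M1)] Consider the mapping class group of a surface of genus $h$ with any number of boundary circles.
In degrees $j$ with $3j\le2h-2$, its cohomology agrees with $\QQ[\kappa_1,\kappa_2,\dots]$, where $\kappa_i$ has degree $2i$.
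This combines Harer stability, in the range given in \cite[Theorems 1.1 and 1.2]{Wah}, with the theorem of Madsen--Weiss \cite{MW}.
\item[(M2)] For $h\ge1$, the orbifold $\M_{h,1}\times\mathbb R_{>0}$ decomposes into finite quotients of open cells.
They are indexed by the ribbon graphs of genus $h$ with one boundary cycle and all valences at least $3$, which have at most $6h-3$ edges.
By Harer--Zagier \cite{HZ}, the number of such graphs with $E$ edges is at most
\begin{equation}\label{eq:HZ}
\frac{(2E)!}{(E+1)!\,(E-2h)!}\cdot[x^{2h}]\Big(\frac{x/2}{\tanh(x/2)}\Big)^{E+1}.
\end{equation}
\end{enumerate}

\section{Growth estimates}

In this section, we prove Theorem~\ref{thm:C}.
We first exhibit a large independent set of strata, and then show that its size matches that of the spanning set (T1).
Afterwards we bound the non-tautological classes in low degrees.

\subsection{Independent strata}

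\begin{definition}
A stable graph is \emph{heavy} if $g(v)\ge e(v)+2$ for every vertex $v$.
\end{definition}

\begin{proposition}\label{prop:indep}
For $k\ge1$, the number $r_k$ is at least the number of isomorphism classes of heavy graphs of type $(g,n)$ with $k$ edges.
\end{proposition}

\begin{proof}
Let $\Gamma$ be such a graph.
Choose an orientation of its edges, and let $d(v)\le g(v)-2$ be the number of edges starting at $v$.
Choose also a half-edge $x_v$ at each vertex.
On $\Mb_\Gamma$ we set
\[
\tau_\Gamma=\bigotimes_v\theta_{g(v),n(v)}\,\psi_{x_v}^{\,g(v)-2-d(v)}.
\]
The factor at $v$ has degree $\dim\Mb_{g(v),n(v)}-d(v)$.
Hence $\xi_{\Gamma*}\tau_\Gamma$ is a tautological class of dimension $k$.
Let $\Gamma'$ be any stable graph with $k$ edges.
It suffices to prove that
\[
\int_{\Mb_{g,n}}\xi_{\Gamma*}\tau_\Gamma\cdot\xi_{\Gamma'*}(1)=\int_{\Mb_\Gamma}\tau_\Gamma\cdot\xi_\Gamma^*\xi_{\Gamma'*}(1)
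\]
is non-zero exactly when $\Gamma'\cong\Gamma$.

Expand the right-hand side using (T2).
If $\Delta$ has more than $k$ edges, then $\Mb_\Delta\to\Mb_\Gamma$ is a product of gluing maps, at least one of which is non-trivial.
By Lemma~\ref{lem:vanish} its summand vanishes.
If $\Delta$ has exactly $k$ edges, then both contractions are isomorphisms.
Thus the integral vanishes unless $\Gamma'\cong\Gamma$, in which case it is a positive multiple of
\[
(-1)^k\int_{\Mb_\Gamma}\tau_\Gamma\prod_{\{x,y\}}(\psi_x+\psi_y),
\]
with the product running over all edges.
Multiplying out gives one term for each orientation of the edges.
For degree reasons, a term vanishes unless exactly $d(v)$ edges start at each vertex $v$.
The remaining terms are products of integrals of the form \eqref{eq:hodge}, so they are positive.
There is at least one of them, given by the chosen orientation.
\end{proof}

\subsection{Counting stable graphs}

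For $0\le u\le k$, we set
\[
T(u)=k^{-k}\,g^u\,(u+1)^{2(k-u)+n}.
\]

\begin{lemma}\label{lem:lower}
Let $g\ge20$, $1\le k\le g/5$, and $0\le u\le k$.
Then there are at least $80^{-k}\,T(u)$ isomorphism classes of heavy graphs of type $(g,n)$ with $k$ edges and $u+1$ vertices.
\end{lemma}

\begin{proof}
Write $V=u+1$ and $\ell=k-u$.
We first count graphs on the vertex set $\{1,\dots,V\}$.
There are $V^{V-2}$ trees on this set, and at least $(V^2/2)^\ell/\ell!$ multisets of $\ell$ further edges, loops being allowed.
Each connected multigraph arises in this way at most $\binom ku\le2^k$ times.
The legs can be placed in $V^n$ ways.

The genera have to be of the form $g(v)=e(v)+2+a_v$, with $a_v\ge0$ and
\[
\sum_va_v=g-\ell-2k-2V\ge g-4k-2\ge g/10.
\]
This leaves at least $(g/10)^u/u!$ possibilities, all of which are stable.
Each isomorphism class is obtained at most $V!\le V^V$ times.
Hence the number of classes is at least
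\[
\frac{1}{V^2\,2^k}\cdot\frac{(V^2/2)^\ell}{\ell!}\cdot V^n\cdot\frac{(g/10)^u}{u!}.
\]
The claim follows from $V^2\le4^k$, $\ell!\,u!\le k^k$, and $2^\ell10^u\le10^k$.
\end{proof}

\begin{lemma}\label{lem:upper}
Let $1\le k\le g$ and $u+\ell\le k$.
Then the number of isomorphism classes of stable graphs of type $(g,n)$ with $u+1$ vertices and $u+\ell$ edges is
\[
\lesssim(u+1)^n\,(g/k)^u\,\max\big(1,(u+1)^2/k\big)^\ell.
\]
\end{lemma}

\begin{proof}
Again write $V=u+1$.
Choose a spanning tree together with a root and a planar structure.
There are at most $4^u$ rooted planar trees with $u$ edges, and each of them comes with a numbering of its vertices.
For the remaining edges there are at most
\[
\frac{(V^2+\ell)^\ell}{\ell!}\le\Big(1+\frac{V^2}k\Big)^\ell\frac{k^\ell}{\ell!}\le2^\ell e^k\max(1,V^2/k)^\ell
\]
choices.
There are $V^n$ choices for the legs, and at most $\binom{g+u}u\le(2g)^u/u!\le2^ue^k(g/k)^u$ choices for the genera.
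\end{proof}

\subsection{The tautological ring}

We write $L(k)=\log(2+k^2/g)$.
The following calculus lemma is proven in Appendix~\ref{app}.

\begin{lemma}\label{lem:max}
For $\max(n,1)\le k\le g$ and $L=L(k)$, we have
\[
\max_{0\le u\le k}T(u)\approx(k/L)^n\,(g/k+k/L^2)^k.
\]
\end{lemma}

\begin{theorem}\label{thm:growth}
For $g\ge20$, $\max(n,1)\le k\le g/5$, and $L=L(k)$, we have
\[
r_k\approx(k/L)^n\,(g/k+k/L^2)^k.
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:max} it is enough to show that $r_k\approx\max_uT(u)$.
The lower bound follows from Proposition~\ref{prop:indep} and Lemma~\ref{lem:lower}.

For the upper bound we count the generators in (T1).
A graph with at most $k$ edges has at most $3k$ half-edges and legs, and at most $k+1$ vertices.
So the number of monomials $\gamma$ is bounded by a coefficient, of degree at most $k$, of the series
\[
(1-t)^{-3k}\prod_{i\ge1}(1-t^i)^{-(k+1)}.
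\]
Evaluating at $t=1/2$ shows that this is at most $2^k\,2^{3k}\,4^{k+1}\lesssim1$.
There are at most $(k+1)^2\lesssim1$ pairs $(u,\ell)$, and $\ell\le k-u$.
Hence Lemma~\ref{lem:upper} gives
\[
r_k\lesssim\max_{0\le u\le k}(u+1)^n\,(g/k)^u\,\max\big(1,(u+1)^2/k\big)^{k-u}.
\]
If $(u+1)^2\ge k$, the term indexed by $u$ is equal to $T(u)$.
Otherwise it is at most $(k+1)^n(g/k)^k=T(k)$.
\end{proof}

\subsection{The Betti numbers}

Even when $k$ is much smaller than $g$, strata of codimension at most $k$ can have vertices of small genus, whose cohomology need not be tautological.
We control them with the following bound, which makes no assumption on the genus.

\begin{lemma}\label{lem:vertex}
There is an absolute constant $C$ such that
\[
\dim H^j(\M_{h,m})\le C^{j+m}(j+m)^{4j}
\]
whenever $j\ge1$ and $2h-2+m>0$.
\end{lemma}

\begin{proof}
The case $m=0$ follows from the case $m=1$, since $H^j(\M_h)\to H^j(\M_{h,1})$ is injective for $h\ge2$.
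So let $m\ge1$.

Assume first that $3j\le2h-2$.
The mapping class group with $m$ boundary circles is a central extension by $\mathbb Z^m$ of the one with $m$ marked points.
This yields a fibration of the classifying space of the latter over $(\mathbb{CP}^\infty)^m$, whose fiber is the classifying space of the former.
By (M1) and the Serre spectral sequence, $\dim H^j(\M_{h,m})$ is at most the coefficient of $t^j$ in $(1-t^2)^{-m}\prod_{i\ge1}(1-t^{2i})^{-1}$.
Evaluating at $t=1/2$ bounds this by $2^{j+1}(4/3)^m$.

Now assume that $2h\le3j+1$; in particular $h\le2j$.
Consider the forgetful map to $\M_{h,1}$, or to $\M_{0,3}$ if $h=0$.
Its fiber $F$ is an iterated bundle of at most $m$ punctured surfaces, each homotopy equivalent to a wedge of at most $2h+m$ circles.
Thus $\dim H^q(F)\le2^m(2h+m)^q$, which settles the case $h=0$.

For $h\ge1$, we bound the number of cells in (M2).
The first factor in \eqref{eq:HZ} is at most $4^EE^{2h}$.
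The second is at most $2^{E+1}$, by Cauchy's estimate on the circle $|x|=1$.
Since $E\le6h-3$, there are at most $C^hh^{2h}$ cells.
Each cell contributes at most the rank of a local system to its compactly supported cohomology.
By Poincar\'e duality, the total cohomology of any local system $\mathbb V$ on $\M_{h,1}$ therefore has dimension at most $C^hh^{2h}\operatorname{rank}\mathbb V$.
The Leray spectral sequence now gives
\[
\dim H^j(\M_{h,m})\le(j+1)\,C^hh^{2h}\,2^m(2h+m)^j.
\]
Finally, $h^{2h}\le(2j)^{3j+1}$ and $2h+m\le4(j+m)$.
\end{proof}

\begin{theorem}\label{thm:bettigrowth}
For $g\ge20$ and $\max(n,1)\le k\le g^{1/9}$, we have
\[
\beta_k\approx r_k\approx k^n(g/k)^k.
\]
\end{theorem}

\begin{proof}
In this range $k\le g/5$ and $k^2\le g$, so the estimate for $r_k$ follows from Theorem~\ref{thm:growth}.
As $\beta_k$ is at least the dimension of the tautological part of $H^{2k}$, only the upper bound for $\beta_k$ remains.

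The dimension of compactly supported cohomology is subadditive with respect to stratifications.
Applying Poincar\'e duality to $\Mb_{g,n}$ and to each stratum, we obtain
\[
\beta_k\le\sum_\Gamma\dim H^{2k-2E(\Gamma)}(\M_\Gamma),
\]
where $\Gamma$ runs over the stable graphs with $E(\Gamma)\le k$ edges.
Suppose that $\Gamma$ has $u+1$ vertices and $u+\ell$ edges, and set $f=k-u-\ell$.
There are at most $2^{2f+u}\lesssim1$ ways to write $2f=\sum_vj_v$, and each of them satisfies $\sum_v(j_v+n(v))=2k+n\le3k$.
By the K\"unneth theorem and Lemma~\ref{lem:vertex}, we get $\dim H^{2f}(\M_\Gamma)\lesssim k^{8f}$.

By Lemma~\ref{lem:upper}, the number of such graphs is $\lesssim k^n(g/k)^uk^\ell$.
Hence
\[
\beta_k\lesssim k^n\max_{u+\ell+f=k}(g/k)^u\,k^\ell\,k^{8f}.
\]
Since $k\le k^8\le g/k$, the maximum is $(g/k)^k$.
\end{proof}

\section{Log-concavity and real roots}

In this section, we deduce Theorems~\ref{thm:A} and \ref{thm:B}.
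Our estimates are only accurate up to exponential factors, so they cannot compare neighboring terms.
We therefore begin with a criterion that tolerates such errors.

\subsection{Dents}\label{sec:dents}

\begin{definition}
Let $P=\sum_kx_kt^k$ be a polynomial with non-negative coefficients and $x_0>0$.
A \emph{dent} of $P$ is a triple of integers $(a,J,b)$, with $J$ odd, $0\le a<J$, and $b\ge2J$, such that $x_k>0$ for $a\le k\le b$ and
\[
x_j\le100^{-J}\,x_a^{1-\vartheta}\,x_b^{\vartheta},\qquad\text{where }\vartheta=\frac{j-a}{b-a},
\]
for all $J\le j<2J$.
\end{definition}

\begin{lemma}\label{lem:dent}
Let $(a,J,b)$ be a dent of $P$.
Then $x_k^2<x_{k-1}x_{k+1}$ for some $a<k<b$, and $P$ has more than $J$ non-real roots.
\end{lemma}

\begin{proof}
A concave sequence lies above its chords, which proves the first claim.

For the second, let $N$ be the degree of $P$.
All real roots of $P$ are negative.
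Set $S=\{a,b\}\cup\{J,\dots,2J-1\}$ and $S'=\{0,\dots,N\}\setminus S$, and consider
\[
F(t)=\prod_{i\in S'}\Big(t\frac{d}{dt}-i\Big)P(-t)=\sum_{k\in S}(-1)^kx_k\prod_{i\in S'}(k-i)\;t^k.
\]
We have $(t\,d/dt-i)f=t^{i+1}(t^{-i}f)'$.
By Rolle's theorem, each of the $N-J-1$ operators thus lowers the number of positive roots by at most one.
It is therefore enough to show that $F$ has no positive root.

The coefficients of $t^b$ and $t^a$ in $F$ have signs $(-1)^N$ and $(-1)^{N-J-1}$, respectively.
These agree because $J$ is odd.
The absolute value of the coefficient of $t^k$ is
\[
c_k=\frac{x_k\,k!\,(N-k)!}{D_k},\qquad\text{where }D_k=\prod_{i\in S\setminus\{k\}}|k-i|.
\]
Let $J\le j<2J$.
We have $D_a\le(b-a)(2J)^J$ and $D_b\le(b-a)\,b^J$, while
\[
D_j=(j-a)(b-j)\,(j-J)!\,(2J-1-j)!\ge\frac{b-a}2\cdot\frac{(J-1)!}{2^{J-1}}.
\]
With $y=b/(2J)\ge1$ we have $\vartheta\le j/b\le1/y$, and hence $y^\vartheta\le e^{1/e}$.
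Using $J!\ge(J/e)^J$, we obtain
\[
\frac{D_a^{1-\vartheta}D_b^\vartheta}{D_j}\le\frac{J\,(4J)^J\,y^{\vartheta J}}{J!}\le J\,\big(4e^{1+1/e}\big)^J\le J\,16^J.
\]
Since $k\mapsto k!\,(N-k)!$ is log-convex, the dent condition yields $c_j\le J\,(0.16)^Jc_a^{1-\vartheta}c_b^\vartheta$.
Thus, for all $t>0$,
\[
\sum_{j=J}^{2J-1}c_jt^j\le J^2(0.16)^J\max(c_at^a,c_bt^b)<c_at^a+c_bt^b,
\]
so that $F(t)\ne0$.
\end{proof}

\subsection{The tautological ring}

\begin{theorem}\label{thm:taut}
There is an integer $A\ge2$ with the following property.
If $J$ is odd and $\max(2n,4A\sqrt g)\le J\le g/(5A)$, then $\big((J+1)/2,\,J,\,AJ\big)$ is a dent of $\sum_kr_kt^k$.
In particular Theorem~\ref{thm:A} holds.
\end{theorem}

\begin{proof}
Set $a=(J+1)/2$ and $b=AJ$.
Then $n\le a\le2J/3$, $a\ge2A\sqrt g$, and $b\le\min(2Aa,\,g/5)$.
Theorem~\ref{thm:growth} thus applies to every $a\le k\le b$.
For such $k$ we have
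\[
L(a)\le L(k)\le L(a)+\log(4A^2)\le2L(a).
\]
Moreover $g/k\le Ck/L(k)^2$, because $x=k^2/g\ge1$ satisfies $\log^2(2+x)\le Cx$.
Hence
\[
\log r_k=(k+n)\log k-(2k+n)\log L(a)+\varepsilon_k\qquad\text{with }|\varepsilon_k|\le C_0k,
\]
where $C_0$ is an absolute constant that does not depend on $A$.

Let $J\le j<2J$ and write $j=(1-\vartheta)a+\vartheta b$.
We bound
\[
\delta=(1-\vartheta)\log r_a+\vartheta\log r_b-\log r_j
\]
from below, one term at a time.
The term $(2k+n)\log L(a)$ is affine in $k$ and contributes nothing.
The errors $\varepsilon_k$ contribute at least $-2C_0j$.
The term $n\log k$ contributes at least $-n\log(j/a)\ge-a\log(j/a)$.
Since $\vartheta b\ge j-a$, the term $k\log k$ contributes
\[
(1-\vartheta)a\log\frac aj+\vartheta b\log\frac bj\ge-a\log\frac ja+(j-a)\log\frac bj.
\]
Now $a\log(j/a)\le j/e$, $j-a\ge j/3$, and $b/j\ge A/2$.
Altogether
\[
\delta\ge j\Big(\frac13\log\frac A2-1-2C_0\Big),
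\]
which is at least $J\log100$ once $A$ is large enough.
This proves that $(a,J,b)$ is a dent.

Part (a) of Theorem~\ref{thm:A} now follows from Lemma~\ref{lem:dent}.
For part (b), let $J$ be the largest odd integer not exceeding $g/(5A)$.
For large $g$ we have $J\ge g/(6A)\ge\max(2n,4A\sqrt g)$, so the same lemma applies.
\end{proof}

\subsection{The Betti numbers}

\begin{theorem}\label{thm:betti}
Let $g$ be sufficiently large and $n\le g^{1/9}/5$.
Let $J$ be the largest odd integer not exceeding $g^{1/9}/2$.
Then $\big((J+1)/2,\,J,\,\lfloor g/5\rfloor\big)$ is a dent of $\sum_k\beta_kt^k$.
In particular Theorem~\ref{thm:B} holds.
\end{theorem}

\begin{proof}
Set $a=(J+1)/2$ and $b=\lfloor g/5\rfloor$.
For large $g$ we have $J\ge\frac25g^{1/9}$, and hence $n\le g^{1/9}/5\le a\le2J/3$.
All $\beta_k$ with $a\le k\le b$ are positive by Theorem~\ref{thm:growth}.

That theorem also gives $\beta_b\ge(cg/\log^2g)^b$, whereas Theorem~\ref{thm:bettigrowth} gives $\beta_a\le(Cg)^a$.
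Since $a\log g=o(b)$, it follows that
\[
q:=(\beta_b/\beta_a)^{1/(b-a)}\ge cg/\log^2g
\]
for large $g$.
Now let $J\le j<2J$, so that $n\le a\le j\le g^{1/9}$.
Applying Theorem~\ref{thm:bettigrowth} to both $j$ and $a$, we find
\[
\frac{\beta_j}{\beta_a}\le C^j\Big(\frac aj\Big)^{j-n}\Big(\frac ga\Big)^{j-a}\le C^j\Big(\frac ga\Big)^{j-a}.
\]
With $\vartheta=(j-a)/(b-a)$, this implies
\[
\frac{\beta_j}{\beta_a^{1-\vartheta}\beta_b^\vartheta}=\frac{\beta_j}{\beta_a\,q^{\,j-a}}\le C^j\Big(\frac{\log^2g}{c\,a}\Big)^{j-a}.
\]
We have $j-a\ge j/3$, and $(\log^2g)/a$ tends to $0$.
So the right-hand side is at most $100^{-J}$ for large $g$, and $(a,J,b)$ is a dent.
Theorem~\ref{thm:B} follows from Lemma~\ref{lem:dent}.
\end{proof}

\subsection{Final remarks}

\begin{remark}\label{rem:limit}
The exponent $1/9$ comes from Lemma~\ref{lem:vertex}.
Outside the stable range, that lemma bounds a single Betti number by counting all cells of $\M_{h,1}$.
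Better bounds for $H^j(\M_h)$ with $j$ comparable to $h$ would improve the exponent.
We do not know whether the analogue of Theorem~\ref{thm:A} holds for the Betti numbers.
\end{remark}

\begin{remark}
In the language of \cite{GK}, the fundamental classes of the spaces $\Mb_{h,m}$ define a map from a free modular operad to the homology of the moduli spaces of stable curves.
Proposition~\ref{prop:indep} says that this map is injective on the span of the heavy graphs.
The failure of log-concavity is thus inherited from the combinatorics of the free modular operad.
\end{remark}

\begin{remark}
All constants in this paper are effective, but we have made no attempt to compute or optimize them.
\end{remark}

\appendix

\section{The dominant number of vertices}\label{app}

Here we prove Lemma~\ref{lem:max}.
After multiplying by $k^k$, it states that
\begin{equation}\label{eq:max}
\max_{0\le u\le k}g^u(u+1)^{2(k-u)+n}\approx(k/L)^n\,(g+k^2/L^2)^k
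\end{equation}
for $\max(n,1)\le k\le g$, where $L=\log(2+x)$ and $x=k^2/g$.

\begin{proof}[Proof of Lemma~\ref{lem:max}]
Suppose first that $x\le6$.
Then $\log2\le L\le\log8$, so the right-hand side of \eqref{eq:max} is $\approx k^ng^k$.
The term with $u=k$ is at least $k^ng^k$.
Conversely, $(u+1)^2\le4k^2\le24g$, so every term is at most $(2k)^n(24g)^k$.

Now suppose that $x>6$.
Then $L>2$ and $x\le e^L\le2x$.
In particular $g=k^2/x\le Ck^2/L^2$, so the right-hand side of \eqref{eq:max} is $\approx(k/L)^{2k+n}$.
Writing $V=u+1=sk/L$, we have
\[
g^uV^{2(k-u)+n}=(k/L)^{2k+n}\cdot s^{2k+n}\,(k/V)^{2u}\,x^{-u}.
\]
For the lower bound, take $u=\lfloor k/L\rfloor$.
Then $s\ge1$, $k/V\ge1/2$, and $x^{-u}\ge e^{-Lu}\ge e^{-k}$.

For the upper bound, let $u$ be arbitrary.
We have $(k/V)^{u}\le e^{k/e}$, and
\[
x^{-u}\le2^ue^{-Lu}=2^ue^{L}e^{-sk}\le2^k(2+k)\,e^{-sk},
\]
since $x\le k$.
Finally, $n\le k$ implies $s^{2k+n}e^{-sk}\le\big(\max(1,s)^3e^{-s}\big)^k\le2^k$.
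\end{proof}

\begin{thebibliography}{BCPS}

\bibitem[ACM]{ACM} P.~Aluffi, S.~Chen, and M.~Marcolli, \emph{Log concavity of the Grothendieck class of $\Mb_{0,n}$}, arXiv:2402.02646.

\bibitem[BCPS]{BCPS} J.~Bergstr\"om, S.~Canning, D.~Petersen, and J.~Schmitt, \emph{Motivic Euler characteristics of moduli spaces of curves}, arXiv:2610.09694.

\bibitem[BS]{BS} A.~Buryak and S.~Shadrin, \emph{A new proof of Faber's intersection number conjecture}, Adv. Math. 228 (2011).

\bibitem[CK]{CK} J.~Choi and Y.-H.~Kiem, \emph{Cohomology of moduli spaces of pointed curves}, arXiv:2608.24052.

\bibitem[Edi]{Edi} D.~Edidin, \emph{The codimension-two homology of the moduli space of stable curves is algebraic}, Duke Math. J. 67 (1992).

\bibitem[Fab]{Fab} C.~Faber, \emph{A conjectural description of the tautological ring of the moduli space of curves}, in: Moduli of curves and abelian varieties, Vieweg, 1999.

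\bibitem[GK]{GK} E.~Getzler and M.~Kapranov, \emph{Modular operads}, Compositio Math. 110 (1998).

\bibitem[GeP]{GeP} E.~Getzler and R.~Pandharipande, \emph{Virasoro constraints and the Chern classes of the Hodge bundle}, Nuclear Phys. B 530 (1998).

\bibitem[GrP]{GrP} T.~Graber and R.~Pandharipande, \emph{Constructions of nontautological classes on moduli spaces of curves}, Michigan Math. J. 51 (2003).

\bibitem[HL]{HL} R.~Hain and E.~Looijenga, \emph{Mapping class groups and moduli spaces of curves}, in: Algebraic geometry, Santa Cruz 1995, Amer. Math. Soc., 1997.

\bibitem[HZ]{HZ} J.~Harer and D.~Zagier, \emph{The Euler characteristic of the moduli space of curves}, Invent. Math. 85 (1986).

\bibitem[Kee]{Kee} S.~Keel, \emph{Intersection theory of moduli space of stable $n$-pointed curves of genus zero}, Trans. Amer. Math. Soc. 330 (1992).

\bibitem[Kie]{Kie} Y.-H.~Kiem, \emph{Hodge--Deligne and Poincar\'e polynomials of $\Mb_{1,n}$}, arXiv:2609.12507.

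\bibitem[LX]{LX} K.~Liu and H.~Xu, \emph{A proof of the Faber intersection number conjecture}, J. Differential Geom. 83 (2009).

\bibitem[Lup]{Lup} O.~B.~Lupanov, \emph{An asymptotic estimate of the number of graphs with $n$ edges} (in Russian), Dokl. Akad. Nauk SSSR 126 (1959).

\bibitem[MW]{MW} I.~Madsen and M.~Weiss, \emph{The stable moduli space of Riemann surfaces: Mumford's conjecture}, Ann. of Math. 165 (2007).

\bibitem[Mum]{Mum} D.~Mumford, \emph{Towards an enumerative geometry of the moduli space of curves}, in: Arithmetic and geometry, Vol.~II, Birkh\"auser, 1983.

\bibitem[Pik]{Pik} M.~Pikaart, \emph{An orbifold partition of $\overline M{}^n_g$}, in: The moduli space of curves, Birkh\"auser, 1995.

\bibitem[Wah]{Wah} N.~Wahl, \emph{Homological stability for mapping class groups of surfaces}, in: Handbook of moduli, Vol.~III, Int. Press, 2013.

\end{thebibliography}

\end{document}
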